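\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\tp}{\widetilde p}
\newcommand{\tb}{\widetilde b}
\newcommand{\tf}{\widetilde\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of expansions for normal deviations]
{A short proof of the expansions for normal deviations of random walks
conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov, Tarasov and Wachtel obtained an asymptotic expansion for the
probability that a centred random walk on $\Z$ stays positive up to time $n$
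and ends at a point $x$ of order $\sqrt n$. We give a short proof of their
theorem, under the same assumptions and with a smaller remainder. The walk is
compared, through the Spitzer--Baxter identity, with a signed skip-free
sequence that has the same moments.
\end{abstract}

\keywords{Random walk, exit time, Edgeworth expansion, Spitzer--Baxter
identity, Lagrange inversion}
\subjclass{Primary 60G50; Secondary 60F05, 60G40}
\maketitle

\section{Introduction}
Throughout the paper $X_1,X_2,\ldots$ are independent and identically
distributed, take values in $\Z$, and satisfy $\E X_1=0$ and
$\sigma^2:=\E X_1^2\in(0,\infty)$. We put $S_0=0$, $S_n=X_1+\ldots+X_n$ and
$$
\tau:=\inf\{n\ge1:S_n\le0\},\qquad t:=\frac{x}{\sigma\sqrt n}.
$$
Suppose that $X_1$ has maximal span $1$ and a finite absolute moment of order
$r+3$, where $r\ge0$ is an integer. The main theorem of Denisov, Tarasov and
Wachtel \cite{DTW} says that, for $x\ge1$,
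\begin{equation}\label{eq:DTW}
\pr(S_n=x,\tau>n)
=e^{-t^2/2}\sum_{\nu=2}^{r+2}\frac{P_\nu(t)}{n^{\nu/2}}
+o\left(\frac1{n^{(r+2)/2}}\right)
+O\left(\frac1{\min(\sqrt n,x)^{r+3}}\right)
\end{equation}
with some polynomials $P_\nu$. Their proof splits the path at time $\tau$ and
takes as input the expansions near the boundary from the earlier paper
\cite{DTW23}. The resulting convolutions are evaluated by the Euler--Maclaurin
formula. This produces negative powers of $t$, which are shown to cancel by a
separate argument. Tarasov \cite{Tarasov} has recently treated arbitrary
starting points along the same lines.

We give a proof that needs none of these steps, and that yields the following
sharper statement.

\begin{theorem}\label{thm:main}
Let $r\ge0$ be an integer. Suppose that $X_1$ has maximal span $1$ and that
$\E|X_1|^{r+3}<\infty$. Then one can find polynomials $P_2,\ldots,P_{r+2}$ for
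which, uniformly in $n\ge2$ and $x\ge1$,
\begin{equation}\label{eq:main}
\pr(S_n=x,\tau>n)
=e^{-t^2/2}\sum_{\nu=2}^{r+2}\frac{P_\nu(t)}{n^{\nu/2}}
+O\left(\frac{\log n}{n^{3/2}\min(\sqrt n,x)^{r}}\right).
\end{equation}
The degree of $P_\nu$ is at most $3\nu-5$, and the coefficient of
$t^{3\nu-5}$ equals
$$
\frac{\mu}{\sqrt{2\pi}}\,\frac{\kappa^{\nu-2}}{(\nu-2)!},
\qquad\text{where }\ \kappa:=\frac{\E X_1^3}{6\sigma^3}
$$
and $\mu$ is a positive constant.
\end{theorem}

\begin{remark}
The expansion \eqref{eq:main} implies \eqref{eq:DTW}. Indeed, let $n\ge3$. If
$x\le\sqrt n/\log n$, then $n^{-3/2}\log n\le x^{-3}$ and the remainder in
\eqref{eq:main} is $O(x^{-r-3})$. For all other $x$ it is
$O(n^{-(r+3)/2}\log^{r+1}n)=o(n^{-(r+2)/2})$.
\hfill$\diamond$
\end{remark}

\begin{remark}
In \cite{DTW} the degree of $P_\nu$ is stated to be $3\nu-5$.
Theorem~\ref{thm:main} confirms this if $\E X_1^3\ne0$ or $\nu=2$. In the
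remaining cases the degree is smaller, so $3\nu-5$ has to be read as an upper
bound, as it is in \cite{Tarasov}. No other choice of polynomials can avoid
this: letting $n\to\infty$ with $t$ tending to an arbitrary positive limit, one
sees that \eqref{eq:DTW} determines $P_2,P_3,\ldots$ one after another.
\hfill$\diamond$
\end{remark}

The leading term in \eqref{eq:main} is the local limit theorem of Caravenna
\cite{Caravenna}. Expansions for the maximum of a walk go back to Borovkov
\cite{Borovkov}, who used factorisation under exponential moment assumptions,
and to Nagaev \cite{Nagaev}. For centred Poisson increments, Green and Sawhney
\cite{GS} have given a shorter proof of the particular local estimate that they
need.

Write $p_n(x):=\pr(S_n=x)$ and $b(n,x):=\pr(S_n=x,\tau>n)$. We start from the
Spitzer--Baxter identity (see \cite[\S17]{Spitzer} or
\cite[Chapter XVIII.3]{Feller}),
\begin{equation}\label{eq:SB}
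\sum_{n,x\ge0}b(n,x)s^nz^x
=\exp\Bigg\{\sum_{n,x\ge1}\frac{p_n(x)}{n}s^nz^x\Bigg\},
\qquad |s|,|z|<1.
\end{equation}
If the walk is skip-free, that is, if $X_1\le1$, then
$b(n,x)=\frac xnp_n(x)$ by time reversal and Kemperman's formula
\cite{Kemperman}. The theorem is then just the classical Edgeworth expansion.
We reduce the general case to this one.

A skip-free distribution with the same moments as $X_1$ need not exist, since
$X_1\le1$ forces $\E X_1^3\le\sigma^2$. There is, however, always a
\emph{signed} skip-free sequence $\tp_1$ that has the same moments up to order
$r+2$ and whose convolution powers $\tp_n$ are close to $p_n$. Kemperman's
formula is an instance of Lagrange inversion and does not require positivity.
Dividing \eqref{eq:SB} by its analogue for $\tp_1$, we get an exact
representation
\begin{equation}\label{eq:conv}
b(n,x)=\sum_{k=0}^n\sum_{y=0}^xh(k,y)\,\tb(n-k,x-y),
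\end{equation}
where $\tb(n,x)=\frac xn\tp_n(x)$ for $n\ge1$. The matching of moments makes
the array $h$ decay quickly, and Theorem~\ref{thm:main} follows by applying
Taylor's formula under the sum.

Several ingredients of this argument are known. A first-order comparison of
$b(n,x)$ with $p_n(x)/n$ appears in Alili and Doney \cite{AD}. In
\cite{DTW23}, an explicit factor is taken out of Spitzer's formula and the rest
is handled in a convolution algebra of sequences indexed by time; for such
algebras see also \cite{CNW}. We do the same in time and space together.
Approximation by signed measures with matching moments is familiar from Poisson
approximation \cite{Presman}, and convolution powers of signed sequences are
studied in \cite{DSC,CF}. We are not aware of an earlier use of a signed
skip-free sequence in the present problem. The only results that the proof of
Theorem~\ref{thm:main} takes from the literature are \eqref{eq:SB}, the
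Lagrange inversion formula and the Edgeworth expansion for $p_n(x)$.

The proof gives an explicit formula for all the polynomials, see
\eqref{eq:P} below. The first two can be expressed through the ladder height
$\chi:=S_T$, where $T:=\inf\{n\ge1:S_n>0\}$.

\begin{corollary}\label{cor:P2P3}
In Theorem~\ref{thm:main} one has $\mu=1/\E\chi$ and
$P_2(t)=t/(\sqrt{2\pi}\,\E\chi)$. If $r\ge1$, then
$$
P_3(t)=\frac1{\sqrt{2\pi}\,\E\chi}
\left(\kappa(t^4-3t^2)+\frac{\E[\chi(\chi-1)]}{2\sigma\,\E\chi}(1-t^2)\right).
$$
\end{corollary}

Section~\ref{sec:model} constructs the skip-free sequence, and
Section~\ref{sec:skipfree} gives the expansion for $\tb$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and
Corollary~\ref{cor:P2P3} in Section~\ref{sec:P2P3}. The assumptions of
Theorem~\ref{thm:main} are in force from now on. The positive constants $C$ and
$c$, and the constants in $O(\cdot)$, depend only on $r$ and on the law of
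$X_1$. We write $[w^j]F(w)$ for the coefficient of $w^j$ in a power series $F$.

\section{Approximation of the walk by a skip-free sequence}\label{sec:model}
Let $\varphi(\theta):=\E e^{i\theta X_1}$. Since the maximal span is $1$, we
have $|\varphi(\theta)|<1$ for $0<|\theta|\le\pi$. The first lemma provides a
skip-free substitute for $\varphi$ that shares this property.

\begin{lemma}\label{lem:model}
There is a rational function $\Phi$ with real coefficients, with no poles in
the disc $|w|\le1$ and with $\Phi(0)\ne0$, such that
$\tf(\theta):=e^{i\theta}\Phi(e^{-i\theta})$ satisfies
$$
|\tf(\theta)|<1\quad\text{for }0<|\theta|\le\pi,
\qquad
\tf(\theta)=\varphi(\theta)+O(|\theta|^{r+3})\quad\text{as }\theta\to0.
$$
\end{lemma}

\begin{proof}
Put $w=e^{-i\theta}$, so that $|1-w|^2=2-2\cos\theta$. Since
$$
1-\varphi(\theta)=-\sum_{j=2}^{r+2}\frac{\E X_1^j}{j!}(i\theta)^j
+O(|\theta|^{r+3}),
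$$
the quotient $|1-w|^2/(1-\varphi(\theta))$ equals, up to $O(|\theta|^{r+1})$, a
real polynomial in $i\theta$ with constant term $2/\sigma^2$. Substituting
$i\theta=\sum_{j\ge1}(1-w)^j/j$, we obtain a real polynomial $Q$ such that
$Q(1)=2/\sigma^2$ and
\begin{equation}\label{eq:Q}
\frac{|1-w|^2}{1-\varphi(\theta)}=1-w+Q(w)+O(|\theta|^{r+1}),
\qquad\theta\to0.
\end{equation}

We next make the real part of $Q$ positive in the disc, using the standard peak
function $(1+w)/2$. For an integer $N\ge1$ let
$$
g(w):=Q(1)+\big(Q(w)-Q(1)\big)
\left[1-\left(1-\Big(\frac{1+w}2\Big)^N\right)^r\,\right].
$$
The polynomial $g-Q$ is divisible by $(1-w)^{r+1}$, so \eqref{eq:Q} remains
true with $g$ in place of $Q$. For $|w|\le1$ we have
$$
|g(w)-Q(1)|\le C|1-w|\,\Big|\frac{1+w}2\Big|^N
$$
with $C$ independent of $N$. As $N\to\infty$, the right-hand side tends to zero
uniformly in the disc. Hence we can fix $N$ so that $\Re g(w)>0$ for all
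$|w|\le1$.

Now define
$$
\Phi(w):=w+\frac{(1-w)^2}{1-w+g(w)}.
$$
The denominator has positive real part for $|w|\le1$, and
$\Phi(0)=1/(1+g(0))\ne0$. For $w=e^{-i\theta}$ one has
$-(1-w)^2/w=|1-w|^2=(1-w)+(1-\overline w)$, and therefore
$$
\tf(\theta)=1-\frac{|1-w|^2}{1-w+g(w)}
=\frac{g(w)-(1-\overline w)}{g(w)+(1-w)}.
$$
The first expression and \eqref{eq:Q} give
$1-\tf(\theta)=(1-\varphi(\theta))(1+O(|\theta|^{r+1}))$, which is the second
claim. In the last fraction, the numerator and the denominator have the same
imaginary part, while their real parts are $\Re g(w)-(1-\cos\theta)$ and
$\Re g(w)+(1-\cos\theta)$. Since $\Re g(w)>0$, the first claim follows.
\end{proof}

For $n\ge1$ and $x\in\Z$ we set
$$
\tp_n(x):=[w^{n-x}]\Phi(w)^n
=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\theta x}\tf(\theta)^n\,d\theta.
$$
These numbers are real. The sequence $\tp_1$ vanishes for $x\ge2$, and $\tp_n$
is its $n$-th convolution power.

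\begin{lemma}\label{lem:compare}
For all $n\ge1$ and $x\in\Z$,
$$
|p_n(x)-\tp_n(x)|\le\frac{C\sqrt n}{(\sqrt n+|x|)^{r+3}}.
$$
\end{lemma}

\begin{proof}
The functions $\varphi$ and $\tf$ are $2\pi$-periodic and have $r+3$ continuous
derivatives. Both equal $1-\sigma^2\theta^2/2+O(|\theta|^3)$ near zero and have
modulus less than one elsewhere in $[-\pi,\pi]$. On this interval they are
therefore bounded in modulus by $e^{-c\theta^2}$, and their first derivatives
are bounded by $C|\theta|$. Lemma~\ref{lem:model} and Taylor's formula also
give
$$
|(\varphi-\tf)^{(\ell)}(\theta)|\le C|\theta|^{r+3-\ell},
\qquad0\le\ell\le r+3.
$$

Let $0\le k<n$ and $0\le j\le r+3$. Differentiate $\psi_k:=\varphi^k\tf^{\,n-1-k}$,
viewed as a product of $n-1$ factors, $j$ times. There are at most
$Cn^{a_1+a_2}$ terms in which $a_1$ factors are differentiated once and $a_2$
factors more than once, and necessarily $a_1+2a_2\le j$. Hence
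$$
|\psi_k^{(j)}(\theta)|
\le C\sum_{a_1+2a_2\le j}n^{a_1+a_2}|\theta|^{a_1}e^{-cn\theta^2}
\le Cn^{j/2}e^{-cn\theta^2/2}.
$$
Now write $\varphi^n-\tf^{\,n}=(\varphi-\tf)\sum_{k=0}^{n-1}\psi_k$, integrate
by parts $j$ times in the inversion formula, and apply the Leibniz rule. This
gives
\begin{align*}
|x|^j\,|p_n(x)-\tp_n(x)|
&\le\int_{-\pi}^\pi\big|(\varphi^n-\tf^{\,n})^{(j)}(\theta)\big|\,d\theta\\
&\le Cn\sum_{\ell=0}^jn^{(j-\ell)/2}
\int_{-\pi}^\pi|\theta|^{r+3-\ell}e^{-cn\theta^2/2}\,d\theta
\le Cn^{(j-r-2)/2}.
\end{align*}
The cases $j=0$ and $j=r+3$ together yield the claim.
\end{proof}

\section{Asymptotic expansions in the skip-free case}\label{sec:skipfree}
We use the Edgeworth expansion in the form given by Petrov
\cite[Chapter VII, Theorem 16]{Petrov}. Under our assumptions there are
polynomials $q_0=1$, $q_1(t)=\kappa(t^3-3t)$, \ldots, $q_{r+1}$ such that
\begin{equation}\label{eq:Petrov}
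\sup_{x\in\Z}\,(1+|t|)^{r+3}
\left|\sigma\sqrt{2\pi n}\,p_n(x)
-e^{-t^2/2}\sum_{\nu=0}^{r+1}\frac{q_\nu(t)}{n^{\nu/2}}\right|
=o\left(\frac1{n^{(r+1)/2}}\right).
\end{equation}
The degree of $q_\nu$ is at most $3\nu$, and its coefficient of $t^{3\nu}$ is
$\kappa^\nu/\nu!$. For $u>0$ and real $v$ define
$$
G:=\sum_{\nu=2}^{r+2}G_\nu,\qquad
G_\nu(u,v):=u^{-\nu/2}R_\nu\Big(\frac v{\sigma\sqrt u}\Big)
e^{-\frac{v^2}{2\sigma^2u}},\qquad
R_\nu(t):=\frac{t\,q_{\nu-2}(t)}{\sqrt{2\pi}}.
$$
Since every $R_\nu$ vanishes at zero,
\begin{equation}\label{eq:Gbound}
|G(u,v)|\le C\min\left(\frac1u,\frac{|v|}{u^{3/2}}\right),\qquad u\ge1.
\end{equation}

Let $\lambda(s)$ be the unique formal power series with
$\lambda(s)=s\,\Phi(\lambda(s))$, and set
$$
\tb(n,x):=[s^n]\lambda(s)^x,\qquad n,x\ge0.
$$

\begin{proposition}\label{prop:skipfree}
As formal power series,
\begin{equation}\label{eq:SBtilde}
\sum_{n,x\ge0}\tb(n,x)s^nz^x=\frac1{1-z\lambda(s)}
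=\exp\Bigg\{\sum_{n,x\ge1}\frac{\tp_n(x)}ns^nz^x\Bigg\}.
\end{equation}
Moreover, uniformly in $n\ge1$ and $x\ge0$,
\begin{equation}\label{eq:btilde}
\tb(n,x)=G(n,x)+O\big(n^{-(r+3)/2}\big).
\end{equation}
In particular, $|\tb(n,x)|\le C/(n+1)$ for all $n,x\ge0$.
\end{proposition}

\begin{proof}
The Lagrange inversion formula \cite[Theorem 5.4.2]{Stanley}, which is valid
for every power series $\Phi$ with $\Phi(0)\ne0$, states that
$$
[s^n]\lambda(s)^x=\frac xn[w^{n-x}]\Phi(w)^n,\qquad n,x\ge1.
$$
Thus $\tb(n,x)=\frac xn\tp_n(x)$. The exponent in \eqref{eq:SBtilde} is
therefore $\sum_{x\ge1}(z\lambda(s))^x/x=-\log(1-z\lambda(s))$, and
\eqref{eq:SBtilde} follows.

For $x=0$ both $\tb(n,x)$ and $G(n,x)$ vanish. For $x\ge1$,
Lemma~\ref{lem:compare} gives $\tb(n,x)=\frac xnp_n(x)+O(n^{-(r+3)/2})$.
Multiplying the expansion \eqref{eq:Petrov} by $t/(\sqrt{2\pi}\,n)$ and moving
its last term into the remainder, we get
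$\frac xnp_n(x)=G(n,x)+O(n^{-(r+3)/2})$. This proves \eqref{eq:btilde}. The
last claim follows from \eqref{eq:Gbound} and from
$\tb(0,x)=\mathbf1\{x=0\}$.
\end{proof}

We also need to expand shifts of $G$. Consider a function of the same form as
$G_\nu$, with an arbitrary polynomial $R$ in place of $R_\nu$. Differentiation
in $v$ replaces the pair $(\nu,R)$ by $(\nu+1,(R'-tR)/\sigma)$, and
differentiation in $u$ replaces it by $(\nu+2,-(\nu R+tR'-t^2R)/2)$. Hence
there are polynomials $R_{\nu,\ell,j}$ with
\begin{equation}\label{eq:R}
\frac{(-1)^{\ell+j}}{\ell!\,j!}\,
(\partial_u^\ell\partial_v^jG_\nu)(1,\sigma t)=R_{\nu,\ell,j}(t)e^{-t^2/2},
\qquad\deg R_{\nu,\ell,j}\le3\nu-5+2\ell+j.
\end{equation}
In the sums below, $\nu\ge2$ and $\ell,j\ge0$.

\begin{lemma}\label{lem:Taylor}
Uniformly in $n\ge1$, $0\le k\le n/2$ and $x,y\ge0$,
$$
G(n-k,x-y)=e^{-t^2/2}\sum_{\nu+2\ell+j\le r+2}
\frac{k^\ell y^jR_{\nu,\ell,j}(t)}{n^{(\nu+2\ell+j)/2}}
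+O\left(\frac{(1+\sqrt k+y)^{r+1}}{n^{(r+3)/2}}\right).
$$
\end{lemma}

\begin{proof}
With $\alpha=\sqrt{k/n}$ and $\beta=y/\sqrt n$ we have
$$
G_\nu(n-k,x-y)=n^{-\nu/2}G_\nu(1-\alpha^2,\sigma t-\beta).
$$
Every partial derivative of the function
$(\alpha,\beta)\mapsto G_\nu(1-\alpha^2,\sigma t-\beta)$ is bounded in the
strip $\alpha^2\le1/2$, uniformly in $t$. The Taylor series of this function at
the origin contains no odd powers of $\alpha$, and the coefficient of
$\alpha^{2\ell}\beta^j$ is given by \eqref{eq:R}. Stopping at total degree
$r+2-\nu$, we make an error in $G_\nu(n-k,x-y)$ of at most
$$
Cn^{-\nu/2}(\alpha+\beta)^{r+3-\nu}=Cn^{-(r+3)/2}(\sqrt k+y)^{r+3-\nu}.
$$
It remains to sum over $2\le\nu\le r+2$.
\end{proof}

\section{Expansion for $\pr(S_n=x,\tau>n)$: proof of
Theorem~\ref{thm:main}}\label{sec:proof}
Define arrays $d$ and $h$ by
$$
d(k,y):=\frac{p_k(y)-\tp_k(y)}k,\qquad
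\sum_{k,y\ge0}h(k,y)s^kz^y:=\exp\Bigg\{\sum_{k,y\ge1}d(k,y)s^kz^y\Bigg\}.
$$
The series \eqref{eq:SB} is the product of this series and
\eqref{eq:SBtilde}. Comparing coefficients, we obtain the representation
\eqref{eq:conv}. Note that $h(0,0)=1$ and that $h$ vanishes at all other points
with $k=0$ or $y=0$.

\begin{lemma}\label{lem:h}
For all $k\ge1$ and $0\le a\le r+1$,
$$
\sum_{y\ge1}(\sqrt k+y)^a|h(k,y)|\le\frac C{k^{(r+3-a)/2}}.
$$
\end{lemma}

\begin{proof}
Since $\sqrt k+y\ge\sqrt k$, it suffices to consider $a=r+1$. For an array $f$
indexed by $k,y\ge1$ put
$$
\|f\|:=\sup_{k\ge1}\ k\sum_{y\ge1}(\sqrt k+y)^{r+1}|f(k,y)|.
$$
By Lemma~\ref{lem:compare},
$\|d\|\le C\sup_k\sqrt k\sum_{y\ge1}(\sqrt k+y)^{-2}\le C$.

Let $*$ denote convolution in both variables. We have
$\sum_y|f(k,y)|\le\|f\|k^{-3/2}$ and
$$
(\sqrt{k+\ell}+y+v)^{r+1}\le2^r(\sqrt k+y)^{r+1}+2^r(\sqrt\ell+v)^{r+1}.
$$
Consequently,
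$$
\|f_1*f_2\|\le2^{r+1}\|f_1\|\,\|f_2\|\,
\sup_{n\ge2}\sum_{\substack{k+\ell=n\\k,\ell\ge1}}\frac{k+\ell}{k\,\ell^{3/2}}
\le C\|f_1\|\,\|f_2\|,
$$
because each summand is at most $2\ell^{-3/2}+k^{-3/2}$. It follows that
$\|d^{*m}\|\le C^m$ for all $m\ge1$. For $k,y\ge1$ the array $h$ coincides with
$\sum_{m\ge1}d^{*m}/m!$, and so $\|h\|<\infty$.
\end{proof}

Lemma~\ref{lem:h} has two immediate consequences. First, for $n\ge2$,
\begin{equation}\label{eq:log}
\sum_{k=0}^n\sum_{y\ge0}(1+\sqrt k+y)^{r+1}|h(k,y)|\le C\log n.
\end{equation}
Second, if $2\ell+j\le r$, then the series
$\mu_{\ell,j}:=\sum_{k,y\ge0}k^\ell y^jh(k,y)$ converges absolutely and
\begin{equation}\label{eq:moments}
\sum_{k\le n/2}\sum_{y\ge0}k^\ell y^jh(k,y)
=\mu_{\ell,j}+O\big(n^{-(r+1-2\ell-j)/2}\big).
\end{equation}
Since $d$ is real and absolutely summable,
$$
\mu:=\mu_{0,0}=\exp\Bigg\{\sum_{k,y\ge1}d(k,y)\Bigg\}>0.
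$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2$ and $x\ge1$. By Lemma~\ref{lem:h} with $a=0$ and the last claim of
Proposition~\ref{prop:skipfree}, the terms with $k>n/2$ contribute to
\eqref{eq:conv} at most
$$
\sum_{n/2<k\le n}\frac C{k^{(r+3)/2}(n-k+1)}\le\frac{C\log n}{n^{(r+3)/2}}.
$$
In the terms with $k\le n/2$ we replace $\tb$ by $G$. As $h$ is absolutely
summable, \eqref{eq:btilde} shows that the error is $O(n^{-(r+3)/2})$. We then
drop the restriction $y\le x$. For $y>x$ and $k\le n/2$, the bound
\eqref{eq:Gbound} gives
$$
|G(n-k,x-y)|\le\frac{Cy}{n^{3/2}}\le\frac{Cy^{r+1}}{n^{3/2}x^r},
$$
so by \eqref{eq:log} the added terms sum to $O(n^{-3/2}x^{-r}\log n)$. Thus
$$
b(n,x)=\sum_{k\le n/2}\sum_{y\ge0}h(k,y)G(n-k,x-y)
+O\left(\frac{\log n}{n^{3/2}\min(\sqrt n,x)^r}\right).
$$

We now insert the expansion from Lemma~\ref{lem:Taylor}. By \eqref{eq:log}, its
remainder contributes $O(n^{-(r+3)/2}\log n)$. To the main terms, in which
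$2\ell+j\le r$, we apply \eqref{eq:moments}. The functions
$R_{\nu,\ell,j}(t)e^{-t^2/2}$ are bounded, so each error arising here is
$O(n^{-(r+1+\nu)/2})=O(n^{-(r+3)/2})$. This proves \eqref{eq:main} with
\begin{equation}\label{eq:P}
P_\eta:=\sum_{\nu+2\ell+j=\eta}\mu_{\ell,j}R_{\nu,\ell,j},
\qquad 2\le\eta\le r+2.
\end{equation}

By \eqref{eq:R}, a summand in \eqref{eq:P} with $\nu<\eta$ has degree at most
$2\nu+\eta-5<3\eta-5$. The only other summand is
$\mu\,t\,q_{\eta-2}(t)/\sqrt{2\pi}$. Its degree is at most $3\eta-5$, and its
coefficient of $t^{3\eta-5}$ is
$\mu\kappa^{\eta-2}/(\sqrt{2\pi}\,(\eta-2)!)$, as claimed.
\end{proof}

\section{Computation of $P_2$ and $P_3$: proof of
Corollary~\ref{cor:P2P3}}\label{sec:P2P3}
From \eqref{eq:P} and the differentiation rule preceding \eqref{eq:R} we get
\begin{equation}\label{eq:P2P3}
P_2(t)=\frac{\mu t}{\sqrt{2\pi}},\qquad
P_3(t)=\frac1{\sqrt{2\pi}}
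\Big(\mu\kappa(t^4-3t^2)-\frac{\mu_{0,1}}\sigma(1-t^2)\Big),
\end{equation}
the second formula being valid for $r\ge1$. It remains to identify $\mu$ and
$\mu_{0,1}$.

By \eqref{eq:conv} and \eqref{eq:SBtilde},
$$
\big(1-z\lambda(s)\big)\sum_{n,x\ge0}b(n,x)s^nz^x=\sum_{k,y\ge0}h(k,y)s^kz^y.
$$
All the series here converge absolutely for $s=1$ and $0\le z<1$. For $h$ this
follows from Lemma~\ref{lem:h}. The coefficients $\tb(n,1)$ of $\lambda$ are
$O(n^{-3/2})$ by \eqref{eq:Gbound} and \eqref{eq:btilde}. Finally, by the
duality lemma \cite[Chapter XII.2]{Feller}, $\sum_nb(n,x)$ is the renewal mass
function of $\chi$, whose generating function is $1/(1-\E z^\chi)$. Therefore
$$
\widehat h(z):=\sum_{k,y\ge0}h(k,y)z^y=\frac{1-z\lambda(1)}{1-\E z^\chi},
\qquad0\le z<1.
$$
The left-hand side stays bounded as $z\uparrow1$, which forces $\lambda(1)=1$.
Hence
$$
\frac1{\widehat h(z)}=\sum_{j\ge0}\pr(\chi>j)z^j.
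$$
Letting $z\uparrow1$, we obtain $\E\chi=1/\mu$. If $r\ge1$, then $\widehat h$
is continuously differentiable on $[0,1]$ and $\widehat h'(1)=\mu_{0,1}$.
Differentiating the last identity and letting $z\uparrow1$, we obtain
$\E[\chi(\chi-1)]/2=-\mu_{0,1}/\mu^2$. Substituting these values into
\eqref{eq:P2P3} proves the corollary.

\end{document}
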